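# Exponential growth in every degree for the rational homotopy of long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge4$, we prove that the rank of the $n$-th homotopy group of the space of long knots in $\mathbb R^d$ grows at least exponentially as $n\to\infty$ through all integers. The rank is positive for every $n\ge 8d^2$, and the quadratic order of this threshold is optimal. The Scannell–Sinha spectral sequence is shown to be nonzero on a two-dimensional cone of bidegrees. These results follow from explicit free Lie subalgebras of hairy graph homology.

## 1. Introduction

Let $\mathcal K_d=\mathrm{Emb}(I,\mathbb R^{d-1}\times I)$ be the space of long knots, with $d\geq4$. Put
$$r_n(d)=\dim \pi_n(\mathcal K_d)\otimes\mathbb Q,\qquad c=d-3.$$
Scannell and Sinha [SS] studied a spectral sequence converging to these groups. They proved a vanishing line and showed that $r_n(4)>0$ for $2\le n\le6$. We index their $E^2$ term by
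$$E(j,\delta)=E^2_{-(j+1-\delta),\;j(d-2)+1}.$$
Here $j$ numbers the row, and $\delta\ge0$ is the distance from the vanishing line. The total degree is $cj+\delta$.

### Previous results

The spectral sequence collapses at $E^2$ [ALTV], and $E^2$ is computed by a complex of hairy graphs [LT, Tu, AT, FTW]. The strongest lower bounds I know are the following.

* Graph homology of loop order at most two is known [AT, CCTW]. It gives linearly growing ranks on the lines $\delta=0,1$.
* For odd $d$, the line $\delta=0$ consists of primitive chord diagrams [Co]. Their dimension has a lower bound of the form $\exp(C\sqrt j)$ [Da].
* For even $d$, the column $\delta=j-2$ contains the Grothendieck–Teichmüller Lie algebra [W1, TW]. This contains a free Lie algebra by Brown [Br1], and equals it by [OAI]. It gives exponential growth in the degrees $n\equiv-2\pmod{d-2}$. For odd $d$, Naef and Willwacher [NW] proved that the analogous Lie algebra is only two-dimensional.
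* Euler characteristics show that the *sums* $\sum_{i\le n}r_i(d)$ grow at least exponentially [Tu], and even superexponentially by [Bo] and [TW]. These arguments do not locate the classes within a row, and row $j$ is spread over $j-1$ degrees.
* The spectral sequences of [KWZ] produce further infinite families, in general without determining their degrees. Individual nonzero Lie brackets were found in [Sa, W2].

To my knowledge, exponential growth in every degree was not known for any $d$. For general $d$, it was not known that $r_n(d)>0$ for all large $n$.

### New results

Set
$$(n_1,n_2,n_3)=\begin{cases}(5c+1,\ 9c+1,\ 10c+3)&d\text{ even},\\(4c+1,\ 6c+1,\ 8c+1)&d\text{ odd}.\end{cases}$$
Define $\mu_d>1$ by $\sum_i\mu_d^{-n_i}=1$. For example, $\mu_4\approx1.127$.

**Theorem A.** *Let $d\ge4$.*

1. *For every $n$, the rank $r_n(d)$ is at least the dimension of the degree $n+1$ part of the free graded Lie algebra on generators of degrees $n_1,n_2,n_3$. In particular, as $n\to\infty$ through all integers,*
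$$r_n(d)\ \ge\ (1-o(1))\,\frac{\mu_d^{\,n+1}}{n}.$$
2. *We have $r_n(d)>0$ for every $n\ge8d^2$. The quadratic order is optimal, since $r_{(d-2)(d-3)-1}(d)=0$ for $d\ge6$.*

The exponential rate is not claimed to be sharp. For even $d$ and $n\equiv-2\pmod{d-2}$, Brown's theorem gives a better one.

**Theorem B.** *If $d$ is even, then $E(j,\delta)\ne0$ whenever $\delta\ge9$ and $j\ge5\delta+6$. If $d$ is odd, then $E(j,\delta)\neq0$ whenever $\delta\ge0$ and $j\ge4\delta+6$ is even.*

Both theorems come from a freeness result that holds for long embeddings $\mathbb R^m\hookrightarrow\mathbb R^d$ with any $m\ge1$ and $d-m\ge3$.

The *hedgehog* $H_h$ is an $h$-gon with one hair at each vertex. It is nonzero in the graph complex exactly when
$$h=\begin{cases}a+1&d-m\text{ even},\\2a+1&d-m\text{ odd},\end{cases}\qquad a\ge0,\quad a\equiv d\pmod2$$
(see [AT] or the introduction of [FTW]). We call $a$ its *exponent*. The *house* $U$ is a theta graph whose three arcs carry $0$, $1$ and $2$ hairs at trivalent vertices, with one more hair at one of the two branch vertices.

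**Theorem C.** *The following hold in hairy graph homology with the grafting bracket.*

1. *Any $k$ distinct nonzero hedgehogs whose exponents are all at least $k$ freely generate a free graded Lie algebra.*
2. *Let $m$ be odd and $d$ even. Then $U$ is a cycle. For every $h\equiv1\pmod4$ with $h\ge9$, the classes $H_5$, $H_h$ and $[H_5,U]$ freely generate a free graded Lie algebra.*

Some restriction in (1) is necessary. For $m,d$ even, the two-loop homology with eleven hairs is one-dimensional [CCTW], so $[H_3,H_9]$ and $[H_5,H_7]$ are proportional.

For $m=1$ and $d=4$, the classes $H_5$ and $U$ lie in the groups $E^2_{-6,11}$ and $E^2_{-5,11}$ computed in [SS].

### Method and credit

Section 3 removes cut vertices, adapting an argument of Conant, Gerlits and Vogtmann [CGV]. Section 4 makes graph homology act by derivations on a free algebra with two generators. That construction is modelled on Willwacher's map from graph cohomology to the Grothendieck–Teichmüller Lie algebra [W1], and on the description of special derivations by trees [Dr, SW]; see also [Fe]. For $m,d$ even, the hedgehogs act by the depth-one Ihara derivations studied in [Br2]. Section 5 proves freeness by a leading-word argument in a quotient of this representation.

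## 2. The hairy graph complex

All vector spaces are over $\mathbb Q$. Fix $m\ge1$ and $d\ge m+3$.

A *hairy graph* is a finite connected graph with internal vertices of valence at least three and a nonempty set of univalent vertices, called *tips*. An edge ending at a tip is a *hair*. The other edges are *internal*. Loops and multiple edges are allowed.

Give edges degree $d-1$, internal vertices degree $-d$, and tips degree $-m$. The sum of these degrees is $|\Gamma|$. An *orientation* consists of a direction on each edge and an ordering of all edges, internal vertices and tips. We write the ordering as a graded commutative monomial $o$. Reversing an edge multiplies the graph by $(-1)^d$.

Let $C$ be spanned by isomorphism classes of oriented hairy graphs with first Betti number $g\ge1$, modulo these sign rules.

**The differential.** A *splitting* is an unordered partition of the half-edges at an internal vertex $v$ into two sets of size at least two. To perform it, move one set to a new vertex $u$, add an edge $e:v\to u$, and use the orientation $eu\,o$. The result does not depend on which set is moved. The differential $\partial$ is the sum of all splittings. Note that the monomial $eu$ is odd.

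**The bracket.** Put $\|\Gamma\|=|\Gamma|+m$. Given a tip $\tau$ of $\Gamma$ and an internal vertex $v'$ of $\Gamma'$, write $o=\tilde o\,\tau$. Delete $\tau$, attach its hair to $v'$, and use the orientation $\tilde o\,o'$. Let $\Gamma\circ\Gamma'$ be the sum over all $\tau$ and $v'$, and set
$$[\Gamma,\Gamma']=\Gamma\circ\Gamma'-(-1)^{\|\Gamma\|\|\Gamma'\|}\,\Gamma'\circ\Gamma.$$
This is the standard grafting bracket. It makes $C$, graded by $\|\cdot\|$, a dg Lie algebra [FTW, KWZ].

For a graph with $h$ hairs, define the *complexity* $j=g+h-1$ and the *defect* $\delta=\sum_v(\operatorname{val}(v)-3)$, summed over internal vertices. The bracket adds complexities. It adds defects and then adds one. For $m=1$, counting half-edges gives $|\Gamma|=cj+\delta$.

We use one topological input.

**Comparison theorem** ([ALTV, LT, Tu]; see also [AT, FTW]). *Let $m=1$ and $d\ge4$. For $j\ge3$, the group $E(j,\delta)$ is isomorphic to the part of $H(C)$ of complexity $j$ and defect $\delta$. For $n>2d-4$,*
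$$\pi_n(\mathcal K_d)\otimes\mathbb Q\ \cong\ H_n(C)\ \cong\bigoplus_{cj+\delta=n}E(j,\delta),\tag{1}$$
*where $H_n$ refers to the degree $|\cdot|$.*

The references treat knots modulo immersions and include trees in the complex. The space of immersions $\Omega S^{d-1}$ and the homology of the tree part affect only $j\le2$ and $n\le2d-4$.

## 3. Removing cut vertices

A *bridge* is an internal edge lying on no cycle. The other internal edges are partitioned into *blocks*: two edges belong to the same block if they lie on a common embedded cycle. Thus every block contains a cycle.

A splitting at $v$ *divides* a block if both of its parts contain half-edges of that block. If a splitting divides no block, its new edge is a bridge and the blocks are unchanged. Otherwise, the divided blocks and the new edge together form one block.

Let $B\subset C$ be spanned by the graphs with exactly one block, no bridges, and at most one hair at each vertex. Every splitting of such a graph divides its block. Hence $B$ is a subcomplex.

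**Lemma 1.** *The inclusion $B\subset C$ is a quasi-isomorphism.*

*Proof.* Fix $g$ and $h$, so that the complexes are finite-dimensional. We show that $C/B$ is acyclic.

Filter by the number of internal edges that are not bridges. The associated graded differential $\partial_b$ is the sum of the splittings that create a bridge.

Call a bridge a *stalk* if, at one of its ends, all the other half-edges belong to a single block. Such an end admits no bridge-creating splitting. Also, neither vertex produced by a bridge-creating splitting can be such an end of an old bridge, because both meet the new bridge. So $\partial_b$ does not change which old bridges are stalks.

We may therefore filter again, by the number of bridges that are not stalks. The resulting differential $\partial_s$ is the sum of the splittings that create a stalk. These are the partitions $\{S,S^c\}$ in which $S$ is the set of all half-edges of one block at a vertex, and $|S^c|\ge2$.

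At a given vertex, the sets $S$ belonging to different blocks are disjoint. After the splitting $\{S,S^c\}$, another such set $S'\subseteq S^c$ can still be split off exactly when $S'\ne S^c$, that is, when it defined a different partition. Thus performing one stalk-creating splitting preserves all the others and creates no new ones. Consequently $\partial_s$ preserves
$$N(\Gamma)=\#\{\text{stalks}\}+\#\{\text{stalk-creating splittings}\}.$$

Let $\sigma$ be the sum of the contractions of stalks, each oriented as the inverse of a splitting. Then
$$(\partial_s\sigma+\sigma\partial_s)\Gamma=N(\Gamma)\,\Gamma.$$
Indeed, the terms that perform and undo the same operation give the right side. The other terms cancel in pairs, because the monomials $eu$ are odd.

Suppose $N(\Gamma)=0$. At each vertex of a block there is then at most one half-edge outside that block, and it must be a hair. By connectedness, $\Gamma\in B$. Hence $N$ is invertible on $C/B$, which is therefore acyclic. ∎

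## 4. From graphs to derivations

### 4.1. Trees

We now allow two more kinds of univalent vertices, *legs* and *roots*. They have degree zero and are omitted from the orientation monomial.

Let $\mathcal T$ be spanned by oriented trivalent trees whose leaves are tips or legs. Let $\mathcal R$ be spanned by such trees with, in addition, exactly one root. In both spaces impose the IHX relations: the sum of the three splittings of a tree with one four-valent vertex is zero. Grade both spaces by $|T|-1$.

To *join* two trees at a pair of legs, identify these legs to a new internal vertex $u$. Add an edge $e$ from a new leg to $u$, and use the orientation $eu\,o\,o'$. Joining at roots is defined in the same way and produces a new root. Put
$$\{T,T'\}=(-1)^{|T|}\sum_{\text{pairs of legs}}\operatorname{join}(T,T'),\qquad [R,R']=(-1)^{|R|}\operatorname{join}_{\rm roots}(R,R').$$

With this bracket, $\mathcal R$ is the usual tree presentation of the free graded Lie algebra on two generators; IHX is the Jacobi identity. The generators are the one-edge trees
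$$x=(\text{root}\to\text{tip}),\qquad y=(\text{root}\to\text{leg}),$$
of degrees $d-m-2$ and $d-2$.

The bracket $\{\,,\}$ makes $\mathcal T$ a graded Lie algebra, and $T\mapsto\{T,-\}$ is an action on $\mathcal R$ by derivations. To check this, expand the Jacobi identity or the derivation identity. A term made of two joins at disjoint pairs of leaves occurs twice, with the two odd factors $eu$ in opposite orders, and cancels. The remaining terms join three legs together and form IHX relations.

For $\psi\in\mathcal R$, let $D_\psi$ be the derivation with
$$D_\psi x=0,\qquad D_\psi y=[\psi,y].$$
For $T\in\mathcal T$, let $\psi_T\in\mathcal R$ be the sum over all ways of relabelling one leg as the root. Then
$$\{T,-\}=(-1)^{d-1}D_{\psi_T}.\tag{2}$$
Both sides kill $x$, which has no leg. The trees in $\{T,y\}$ and $[\psi_T,y]$ are the same, except that two edges are interchanged and both are reversed. This gives the sign.

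### 4.2. Cutting a graph at a hair

Let $\Gamma\in B$ be a graph with a hair $f:v\to\tau$. Delete $v,f,\tau$, and end each remaining half-edge at $v$ in its own leg. The resulting graph $K_\tau$ has at least two legs. It is connected, since removing a point does not disconnect a block. Orient it by the rule
$$o_\Gamma=o_{K_\tau}\,vf\tau.$$
Then $|K_\tau|-1=\|\Gamma\|$. Define
$$\Phi(\Gamma)=\sum_{\tau:\ K_\tau\text{ is a trivalent tree}}K_\tau\ \in\ \mathcal T.$$

**Lemma 2.** *We have $\Phi\partial=0$ on $B$.*

*Proof.* Fix a tip $\tau$, with its hair attached at $v$. A splitting at $v$ joins at least two legs of the connected graph $K_\tau$. This creates a cycle, so it contributes zero.

The splittings at other vertices contribute the trivalent trees in $\partial K_\tau$. There are none unless $K_\tau$ is a tree with one four-valent vertex and all other internal vertices trivalent. In that case they form an IHX relation. ∎

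By Lemmas 1 and 2, $\Phi$ induces a map $H(C)\cong H(B)\to\mathcal T$.

**Proposition 3.** *The map $(-1)^{d+1}\Phi:H(C)\to\mathcal T$ is a homomorphism of graded Lie algebras.*

*Proof.* Let $\gamma,\gamma'\in B$ be homogeneous cycles. We find a representative of $[\gamma,\gamma']$ in $B$ and evaluate $\Phi$ on it.

Consider graphs with exactly two blocks and at most one hair at each vertex. For $i=0,1$, define two subspaces of $C$:

* $W_i$ is spanned by those with no bridge, in which the common vertex of the two blocks carries $i$ hairs.
* $Y_i$ is spanned by those in which the blocks are joined by the only bridge, and its two ends carry $i$ hairs in total.

A splitting of a graph in $W_i$ divides both blocks, one block, or neither. Accordingly,
$$\partial W_i\subset B\oplus(W_0\oplus W_1)\oplus Y_i.$$
The last component is $\partial_b$. The map $\partial_b:W_0\to Y_0$ is an isomorphism, with inverse given by contracting the bridge. The map $\partial_b:W_1\to Y_1$ is injective, since following it by that contraction gives twice the identity.

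*Step 1: the components of the bracket.* By its definition, $[\gamma,\gamma']$ lies in $Y_0\oplus Y_1$.

Choose a hair in a term of $\gamma$ and a hair in a term of $\gamma'$. Let $K,K'$ be the corresponding cut graphs, of degrees $p=\|\gamma\|+1$ and $p'=\|\gamma'\|+1$. Attach all legs of $K$ and $K'$ to one new vertex $v$ carrying a hair $f:v\to\tau$. Orient the result by $o_Ko_{K'}vf\tau$. Let $\omega\in W_1$ be the sum of these graphs over all choices, extended bilinearly.

Each such graph has two bridge-creating splittings. The first, $S$, moves the half-edges from $K$ to a new vertex. The second, $S'$, does the same for $K'$.

In $\gamma\circ\gamma'$, attaching the first chosen hair to the base of the second gives the orientation $o_K\,vf\,o_{K'}\,v'f'\tau'$, with $f:v\to v'$. Move the odd monomial $vf=fv$ to the front and reverse $f$. This identifies the term with $(-1)^{p+d}S$. The corresponding term of $\gamma'\circ\gamma$ is $(-1)^{p'+d+pp'}S'$. Together they contribute
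$$(-1)^{p+d}S-(-1)^{(p-1)(p'-1)+p'+d+pp'}S'=(-1)^{p+d}(S+S')$$
to the bracket. So the $Y_1$-component of $[\gamma,\gamma']$ is $(-1)^{p+d}\partial_b\omega$.

*Step 2: a representative in $B$.* Write the $Y_0$-component as $\partial_b\eta$ with $\eta\in W_0$. Then
$$\beta=[\gamma,\gamma']-(-1)^{p+d}\partial\omega-\partial\eta$$
is a cycle in $B\oplus W_0\oplus W_1$. The component of $\partial\beta=0$ in $Y_0\oplus Y_1$ is $\partial_b$ applied to the component of $\beta$ in $W_0\oplus W_1$. By injectivity, that component vanishes. Hence $\beta\in B$.

*Step 3: evaluation.* It follows that $\beta$ is the $B$-component of $-(-1)^{p+d}\partial\omega-\partial\eta$. Its terms come from splittings that divide both blocks.

After such a splitting, each of the two old blocks, together with the new edge, still contains a cycle. These two subgraphs meet only in the new edge and its ends. Cutting at a hair can therefore give a tree only if that hair is attached at an end of the new edge.

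There is no such hair in the terms from $\eta$. In the terms from $\omega$, there is exactly one. Cutting there gives a trivalent tree precisely when $K$ and $K'$ are trivalent trees and the other end of the new edge receives one leg from each. The resulting tree is their join, with orientation $eu\,o_Ko_{K'}$. The sum of these joins is $(-1)^p\{\Phi\gamma,\Phi\gamma'\}$. Therefore
$$\Phi\beta=(-1)^{d+1}\{\Phi\gamma,\Phi\gamma'\},$$
which proves the proposition. ∎

Let $A=\mathbb Q\langle x,y\rangle$ be the enveloping algebra of $\mathcal R$. Combining Proposition 3 with (2) gives a homomorphism of graded Lie algebras
$$H(C)\longrightarrow\operatorname{Der}(A),\qquad \gamma\longmapsto D_{\psi_{\Phi\gamma}}.\tag{3}$$

### 4.3. Hedgehogs and the house

Put $z=x$ if $x$ is even and $z=x^2$ if $x$ is odd. In the second case $\operatorname{ad}_x^2=\operatorname{ad}_z$.

Let $H_h$ be a nonzero hedgehog of exponent $a$. It is trivalent, so it is a cycle in $B$. Cutting at any hair gives a path with two legs and $h-1$ hairs. The dihedral group acts transitively on the $2h$ choices of a hair and a leg. It preserves the orientation, because $H_h\ne0$. Hence
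$$\psi_{\Phi H_h}=\pm2h\operatorname{ad}_x^{h-1}y=\pm2h\operatorname{ad}_z^{a}y.\tag{4}$$

Now let $m$ be odd and $d$ even. Then $x$ is odd, $y$ is even, and an orientation of a hairy graph amounts to an ordering of its internal edges.

Write $\Theta(i_1,i_2,i_3)$ for the trivalent theta graph whose arcs carry $i_1,i_2,i_3$ hairs. Splitting the four-valent vertex of the house gives
$$\partial U=\pm\Theta(1,1,2)\pm\Theta(0,1,3)\pm\Theta(0,2,2).$$
In the first two graphs, the reflection exchanging the branch vertices acts on the internal edges by three transpositions. In the third, so does the exchange of the two equal arcs. All three graphs vanish, so $U$ is a cycle in $B$.

Only the hair at the branch vertex contributes to $\Phi U$. It gives a tripod whose arms carry $0$, $1$ and $2$ hairs. Put $y_1=xy-yx$ and $y_2=zy-yz$. Rooting the tripod at each of its legs gives
$$\psi_{\Phi U}=\pm[y_1,y_2]\pm[x,[y,y_2]]\pm[z,[y,y_1]].$$
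The coefficients of the word $x^2yxy$ in these three brackets are $-1$, $0$ and $2$. Whatever the signs are, we conclude that
$$\text{the coefficient }\alpha\text{ of }x^2yxy\text{ in }\psi_{\Phi U}\text{ is nonzero.}\tag{5}$$

## 5. Freeness

In this section $|\cdot|$ denotes parity in $A$ or in $\operatorname{Der}(A)$.

Define a linear map $\lambda:A\to A$ that deletes everything up to and including the first $y$:
$$\lambda(x^iyw)=w,\qquad\lambda(x^i)=0.$$
Let $D$ be a derivation of definite parity with $Dx=0$. Put $\widetilde D(w)=(-1)^{|D||w|}Dw$ and
$$\rho_D(w)=\lambda\widetilde D(yw).$$
We have $\widetilde D(xw)=x\widetilde D(w)$, $\widetilde D(1)=0$ and $\lambda(xw)=\lambda(w)$. Therefore
$$\lambda\circ\widetilde D=\rho_D\circ\lambda.\tag{6}$$
Since $\lambda$ is surjective, (6) also shows that $\rho_{[D,D']}=\rho_D\rho_{D'}-\rho_{D'}\rho_D$ when $D$ is even.

For a word $w$, write $O_i(w)$ for any linear combination of words having at least $i$ more letters $x$ than $w$. Suppose every word of $\psi$ contains $y$ and has exactly $i$ letters $x$. Since $D_\psi(yw)=\psi yw\pm y\psi w\pm yD_\psi w$, we get
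$$\rho_{D_\psi}(w)=(-1)^{|\psi||yw|}\,\lambda(\psi)\,yw+O_i(w).\tag{7}$$

Order words first by the number of letters $x$, then by length, and then lexicographically with $x<y$. The *initial word* of a nonzero element of $A$ is the smallest word occurring in it. Left multiplication by a word preserves this order.

**Lemma 4.** *Let $D_1,\dots,D_k$ be derivations of definite parity that kill $x$. Let $p_1,\dots,p_k$ be nonempty words, none a prefix of another. Suppose that $\rho_{D_i}(w)$ has initial word $p_iw$ for every $i$ and every word $w$. Then $D_1,\dots,D_k$ freely generate a free associative subalgebra of $\operatorname{End}(A)$.*

*Proof.* By (6),
$$\lambda(D_{i_1}\cdots D_{i_r}y)=\pm\rho_{D_{i_1}}\cdots\rho_{D_{i_r}}(1).$$
By induction, the right side has initial word $p_{i_1}\cdots p_{i_r}$. The prefix condition makes these words distinct for distinct sequences of indices. So the monomials in the $D_i$ are linearly independent. ∎

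The conclusion of Lemma 4 is unaffected by an invertible linear change of generators. Moreover, a free graded Lie algebra over $\mathbb Q$ embeds in the free associative algebra on the same generators. Thus, to show that $k$ homology classes generate freely, it suffices to find $k$ derivations as in Lemma 4 in the span of their images under (3).

**Proof of Theorem C(1).** Let $a_1,\dots,a_k\ge k$ be the exponents. By (4), the images of the hedgehogs are nonzero multiples of the derivations $D_{\psi_i}$, where $\psi_i=\operatorname{ad}_z^{a_i}y$. These all have the parity of $y$. The binomial theorem gives
$$\lambda(\psi_i)=(1-z)^{a_i}.$$

Let $b\in\{1,2\}$ be the number of letters $x$ in $z$. Since $a_i\ge k$, equation (7) gives
$$\rho_{D_{\psi_i}}(w)=(-1)^{|y||yw|}(1-z)^{a_i}yw+O_{bk}(w).\tag{8}$$

The polynomials $(1-z)^{a_i}$ form a basis of $\mathbb Q[z]/(z^k)$. Indeed, the matrix with entries $\binom{a_i}{s}$, for $0\le s<k$, is a Vandermonde matrix times an invertible triangular matrix. So there are linear combinations $F_0,\dots,F_{k-1}$ of the $D_{\psi_i}$ with
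$$\rho_{F_s}(w)=\pm z^syw+O_{bk}(w).$$
The initial word is $z^syw$. Lemma 4 applies with the words $y,zy,\dots,z^{k-1}y$. ∎

**Proof of Theorem C(2).** We have already shown that $U$ is a cycle. Here $z=x^2$ and $y$ is even. Put $a=(h-1)/2\ge4$, and set
$$F=D_{\operatorname{ad}_z^2y},\qquad G=D_{\operatorname{ad}_z^ay}-F,\qquad Q=D_{\psi_{\Phi U}}.$$
The images of $H_5$, $H_h$ and $[H_5,U]$ span the same space as $F$, $G$ and $[F,Q]$. By (8) with $k=2$,
$$\rho_F(w)=yw+O_2(w),\qquad\rho_G(w)=(2-a)\,x^2yw+O_4(w).$$

Every word in $\psi_{\Phi U}$ has three letters $x$ and two letters $y$. So (7) gives constants $\kappa,\nu$ such that
$$\rho_Q(w)=(-1)^{|w|}\big(\kappa y^2+\alpha\,xy^2+\nu\,yxy\big)w+O_2(w),$$
where $\alpha\ne0$ by (5). Taking the commutator with $\rho_F$ gives
$$\rho_{[F,Q]}(w)=(-1)^{|w|}\big(-\alpha\,xy^3+(\alpha-\nu)\,yxy^2+\nu\,y^2xy\big)w+O_2(w).$$

The initial words for $F$, $G$ and $[F,Q]$ are therefore $yw$, $x^2yw$ and $xy^3w$. None of $y$, $x^2y$, $xy^3$ is a prefix of another, so Lemma 4 applies. ∎

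## 6. Proofs of Theorems A and B

Let $m=1$. The class $H_h$ has $(j,\delta)=(h,0)$ and Lie degree $hc+1$. For even $d$, the class $U$ has $(j,\delta)=(5,1)$. Hence $V=[H_5,U]$ has $(j,\delta)=(10,2)$ and Lie degree $10c+3$.

**Proof of Theorem A(1).** For even $d$, Theorem C(2) shows that $H_5,H_9,V$ generate freely. For odd $d$, the hedgehogs $H_4,H_6,H_8$ have exponents $3,5,7$, so they generate freely by Theorem C(1).

In both cases the Lie degrees are $n_1,n_2,n_3$, and $n_i-1>2d-4$. By (1), we have $r_n(d)\ge\ell_{n+1}$, where $\ell_N$ is the dimension of the degree $N$ part of this free Lie algebra.

It remains to estimate $\ell_N$. Put $P(t)=t^{n_1}+t^{n_2}+t^{n_3}$. The Poincaré–Birkhoff–Witt theorem gives
$$\frac{\prod_{N\text{ odd}}(1+t^N)^{\ell_N}}{\prod_{N\text{ even}}(1-t^N)^{\ell_N}}=\frac1{1-P(t)}.$$
By induction, the coefficient of $t^N$ on the right is at most $\mu_d^N$. Hence $\ell_N\le\mu_d^N$. Taking logarithmic derivatives gives
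$$N\ell_N+\sum_{i\mid N,\ i<N}\pm\, i\,\ell_i=\sum_{P(\zeta)=1}\zeta^{-N},$$
with roots counted with multiplicity.

We have $\gcd(5c+1,10c+3)=1$ and $\gcd(4c+1,6c+1)=1$. By the triangle inequality, $1/\mu_d$ is therefore the unique root of smallest modulus, and it is simple. The sum over proper divisors is $O(N^2\mu_d^{N/2})$. So $\ell_N\sim\mu_d^N/N$. ∎

**Proof of Theorem B.** Let $d$ be even, $\delta\ge9$ and $j\ge5\delta+6$. Choose $s\in\{0,1,2,3\}$ such that
$$h=j-5\delta+5s\equiv1\pmod4.$$
Since $h\ge6$, we have $h\ge9$. Put $r=\delta-3s\ge0$, and consider
$$\operatorname{ad}_{H_5}^{\,r}\operatorname{ad}_V^{\,s}H_h.$$
This class has complexity $h+5r+10s=j$ and defect $r+3s=\delta$. Its expansion in the free associative algebra contains the word $H_5^rV^sH_h$ with coefficient one. So it is nonzero by Theorem C(2).

Let $d$ be odd and let $j\ge4\delta+6$ be even. The class $\operatorname{ad}_{H_4}^{\,\delta}H_{j-4\delta}$ has complexity $j$ and defect $\delta$. It is nonzero by Theorem C(1) with $k=2$.

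In both cases the comparison theorem gives $E(j,\delta)\neq0$. ∎

**Proof of Theorem A(2).** For even $d$, write $n=cj+\delta$ with $9\le\delta\le c+8$. The condition $j\ge5\delta+6$ holds once
$$n\ge(5c+1)(c+8)+6c=5c^2+47c+8.$$
For odd $d$, write $n=cj+\delta$ with $j$ even and $0\le\delta\le2c-1$. The condition $j\ge4\delta+6$ holds once
$$n\ge(4c+1)(2c-1)+6c=8c^2+4c-1.$$
Both bounds are less than $8(c+3)^2=8d^2$. Theorem B and (1) give $r_n(d)>0$ for all $n\ge8d^2$.

Finally, let $d\ge6$ and $n=(d-2)(d-3)-1=c^2+c-1$. Then $n>2d-4$, so only rows $j\ge3$ contribute to (1).

In those rows the columns $E^1_{-p,*}$ with $p\le2$ vanish. Indeed, these columns are built from free graded Lie algebras on one generator, which have no brackets of length three or more [SS]. Since $p=j+1-\delta$, any contribution satisfies $0\le\delta\le j-2$.

The equation $cj+\delta=n$ forces $j\le c$. It then gives $n\le c^2+c-2$, a contradiction. Hence $r_n(d)=0$. ∎

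**Remark.** Theorem C also has a topological form. For $m\ge2$, hairy graph homology with the grafting bracket is the rational Whitehead Lie algebra of the operadic $(m+1)$-fold delooping of the space of long embeddings modulo immersions [FTW, Theorem 1]. For $m=1$, the Whitehead bracket is the grafting bracket plus terms of higher loop order ([FTW, Theorem 2] and [W2, §7]). Taking terms of lowest loop order shows that the classes in Theorem C generate freely for the Whitehead bracket as well.
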